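\documentclass[12pt]{amsart}

\usepackage{amsmath,amssymb}

\newtheorem{thm}{Theorem}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{example}[thm]{Example}
\newtheorem{remark}[thm]{Remark}

\newcommand{\eps}{\varepsilon}
\newcommand{\lmin}{l_{\min}}
\DeclareMathOperator*{\avg}{avg}

\begin{document}

\title{How much noise neighbor-joining can tolerate}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Mihaescu, Levy and Pachter proved that neighbor-joining recovers a tree from any dissimilarity map that is quartet consistent and quartet additive with it. We weaken this hypothesis and determine how much further error can be added to it. For worst-case errors this gives the exact $l_p$ radius of neighbor-joining for every $p>1$ and every number $n$ of taxa. For independent Gaussian errors we prove that the algorithm succeeds with high probability at standard deviation $c\,\lmin/\sqrt{\log n}$ for every $c<1$, where $\lmin$ is the shortest interior edge length. No method can do this for $c>1$, so neighbor-joining has the optimal stochastic safety radius, as Gascuel and Steel suggested. Quartet consistency can already fail for $c>1/\sqrt8$. We also strengthen the edge radius theorem.
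\end{abstract}

\maketitle

\section{Introduction}

The neighbor-joining algorithm of Saitou and Nei \cite{SN} is the most widely used method for building a phylogenetic tree from distances. It is far more accurate in simulations than its performance guarantees predict. For example, Gascuel and Steel \cite{GS} found that it usually recovers trees with hundreds of leaves at four times the noise level covered by the classical bound. This paper closes that gap. We first recall the algorithm and the known guarantees, using the terminology of \cite{SS}.

Let $T$ be a binary phylogenetic tree whose leaves form a set $X$ of $n\ge4$ taxa. Two leaves with a common neighbor are a \emph{cherry}. A \emph{dissimilarity map} is a symmetric function $\delta:X\times X\to\mathbb R$ that vanishes on the diagonal. We allow negative values, and norms of $\delta$ are taken over unordered pairs. Edge lengths on $T$, positive on interior edges, define a \emph{tree metric} $\delta_T$, and $\lmin$ denotes the shortest interior edge length.

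Neighbor-joining starts with one node for each taxon and proceeds as follows \cite{SN,SK}.
\begin{enumerate}
\item When there are $m\ge4$ nodes, choose a pair $a,b$ that minimizes
\[
Q_\delta(i,j)=\delta(i,j)-\frac1{m-2}\Big(\sum_{x\ne i}\delta(i,x)+\sum_{x\ne j}\delta(j,x)\Big).
\]
\item Join $a$ and $b$ into one node, whose dissimilarity to any other node $x$ is $\frac12(\delta(a,x)+\delta(b,x))$.
\item Stop when three nodes remain.
\end{enumerate}
Ties may be broken arbitrarily. Subtracting $\frac12\delta(a,b)$ in step (2), as is often done, gives the same tree \cite{G94}. The classical guarantee is the following.

\begin{thm}[Atteson \cite{Att}]\label{thm:att}
If $\|\delta-\delta_T\|_\infty<\frac12\lmin$, then neighbor-joining applied to $\delta$ returns $T$.
\end{thm}

It is contained in the next theorem, whose hypotheses are systems of linear inequalities on four and six taxa. We recall them in Section 3.

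\begin{thm}[Mihaescu--Levy--Pachter {\cite[Theorem 16]{MLP}}]\label{thm:mlp}
Neighbor-joining returns $T$ on every input that is quartet consistent and quartet additive with $T$.
\end{thm}

To our knowledge this has remained the strongest general guarantee for neighbor-joining. Quartet consistency alone is known to suffice for some other algorithms \cite{BM,CJK}. Eickmeyer, Huggins, Pachter and Yoshida \cite{EHPY} studied the $l_2$ analogue of Theorem \ref{thm:att} for five taxa, and asked for the $l_2$ radius for more taxa.

Theorems \ref{thm:att} and \ref{thm:mlp} cease to apply as soon as one quartet is wrong. To measure robustness to typical errors, Gascuel and Steel \cite{GS} added independent $N(0,\sigma^2)$ errors to the entries of $\delta_T$, with
\[
\sigma=\frac{c\,\lmin}{\sqrt{\log n}}.
\]
The \emph{limiting stochastic safety radius} of a method is the largest $s$ such that, for all $c<s$, the method returns $T$ with probability tending to $1$ as $n\to\infty$, uniformly over trees and edge lengths. They obtained the lower bound $\frac14$ for neighbor-joining and $1/\sqrt2$ for a method based on quartet queries, together with a universal upper bound.

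\begin{thm}[Gascuel--Steel {\cite[Theorem 1]{GS}}]\label{thm:gs}
The limiting stochastic safety radius of every distance-based method is at most $1$.
\end{thm}

Their simulations led them to suggest that neighbor-joining might attain this bound. The same model was studied for five taxa in \cite{XXYF}.

Our main results extend Theorem \ref{thm:mlp} far enough to answer both questions. In Section 3 we define what it means for a map $\delta_0$ to have \emph{margin} $\gamma>0$ with respect to $T$. Having a positive margin is strictly weaker than the hypothesis of Theorem \ref{thm:mlp}, and a tree metric has margin $\lmin$. We then show that neighbor-joining recovers $T$ from $\delta_0+\eps$ in two situations.

In Section 4 the error $\eps$ is arbitrary, subject to $\|\eps\|_p<\rho_p(n)\gamma$ for an explicit constant $\rho_p(n)$ that is best possible for every $n$ and $p>1$ (Theorem \ref{thm:main}). For instance
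\[
\rho_\infty(n)=\frac12,\qquad \rho_2(n)=\sqrt{\frac{3}{2+4^{4-n}}}.
\]
Theorems \ref{thm:att} and \ref{thm:mlp} are special cases.

In Section 5 the errors are independent Gaussians with $\sigma\le c\gamma/\sqrt{\log n}$ and $c<1$, and the conclusion holds with high probability (Theorem \ref{thm:random}). Hence the limiting stochastic safety radius of neighbor-joining is exactly $1$. No criterion that requires quartet consistency can certify more than $1/\sqrt8\approx0.354$ (Proposition \ref{prop:qc}).

Section 6 concerns the recovery of a single edge. There we give a sharp quartet criterion that contains the edge radius theorem of \cite{MLP}.

\section{The averaging lemma}

We begin by describing the situations that the algorithm can reach before it makes a mistake.

A \emph{clade} is the set of leaves on one side of an edge of $T$. It carries a rooted binary tree, whose \emph{root} is the end of the edge on that side. Two disjoint clades are \emph{siblings} if their union is a clade. We denote clades by lower case letters, and regard a leaf as a clade of size one.

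For a clade $a$, let $\pi_a$ be the probability vector on $X$ that gives weight $2^{-d}$ to each leaf of $a$ at depth $d$ below the root. For vectors $\pi,\pi'$ with disjoint supports put
\[
\delta(\pi,\pi')=\sum_{x,y\in X}\pi(x)\pi'(y)\delta(x,y),
\]
and for disjoint clades write $\delta(a,b)=\delta(\pi_a,\pi_b)$. These are the balanced averages of \cite{DG,Pau}.

A \emph{stage} is a partition $S$ of $X$ into $m\ge4$ clades. Deleting everything below the roots of these clades leaves a binary subtree $T_S$ of $T$, whose leaves we identify with the members of $S$. The cherries of $T_S$ are the pairs of siblings in $S$.

\begin{lemma}[The averaging lemma]\label{lem:avg}
Suppose that neighbor-joining has so far joined only siblings, and that at least four nodes remain. Then the nodes form a stage, and the current dissimilarity between nodes $a$ and $b$ is $\delta(\pi_a,\pi_b)$. The output is $T$ if and only if every step joins siblings.
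\end{lemma}

{\bf Proof}: For siblings $a,b$ we have $\pi_{a\cup b}=\frac12(\pi_a+\pi_b)$, so the first claim follows by induction. The $n-3$ steps create the $n-3$ nontrivial splits of the output, and the split created by joining clades $a$ and $b$ belongs to $T$ exactly when $a\cup b$ is a clade. \qed

\medskip
When a stage is understood, $Q_\delta$ is computed on its $m$ nodes. Averaging reduces the influence of individual errors, and the next lemma says by how much. Fix $1\le q<\infty$, let $\theta=2^{-q}$, and define
\begin{equation}\label{eq:nu}
\nu_s=\frac{\theta}{1-\theta}+\frac{1-2\theta}{1-\theta}\,\theta^{s-1}\qquad(s\ge1).
\end{equation}
This is a convex nonincreasing function of $s$, with $\nu_1=1$ and $\nu_{s+1}=\theta(1+\nu_s)$.

\begin{lemma}\label{lem:weights}
Let $x_1,\dots,x_h$ be disjoint clades with $s$ leaves in total, and let $\mu=\frac1h\sum_t\pi_{x_t}$. Then $\|\mu\|_q^q\le\nu_s$. Equality holds if $h=1$ and $x_1$ is a rooted caterpillar.
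\end{lemma}

{\bf Proof}: For any rooted binary tree with $s$ leaves, the sum of $\theta^{\rm depth}$ over the leaves is at most $\nu_s$. Indeed, if the two subtrees below the root have $s'$ and $s-s'$ leaves, then induction and convexity bound the sum by
\[
\theta(\nu_{s'}+\nu_{s-s'})\le\theta(\nu_1+\nu_{s-1})=\nu_s,
\]
with equality for the caterpillar. This settles $h=1$.

In general, fix a rooted binary tree with $h$ leaves and graft $x_1,\dots,x_h$ onto its leaves in uniformly random order. The result is a rooted binary tree with $s$ leaves whose weight vector has expectation $\mu$. The claim follows from the convexity of $\|\cdot\|_q^q$. \qed

\section{Margins and neighbor-joining}

We write $(ab:jx)$ for the quartet with cherries $ab$ and $jx$. When $T$ induces this quartet, $r(ab:jx)$ is the number of edges of $T$ on its middle path. Similarly, $(ab:i:jy)$ and $(ab:x:i:jy)$ are the caterpillars with cherries $ab$ and $jy$ and with the other leaves attached in the order shown. The same notation applies to disjoint clades, since the induced tree does not depend on which leaf is chosen from each. Define
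\begin{align*}
w_\delta(ab:xy)&=\tfrac12\big(\delta(a,x)+\delta(a,y)+\delta(b,x)+\delta(b,y)\big)-\delta(a,b)-\delta(x,y),\\
f_\delta(a,b;j,x)&=\delta(a,j)+\delta(b,x)-\delta(a,b)-\delta(j,x),\\
g_\delta(ab;ij;x)&=\delta(a,x)+\delta(b,x)-\delta(a,b)-\delta(i,x)-\delta(j,x)+\delta(i,j).
\end{align*}
Expanding both sides shows that
\begin{align}
g_\delta(ab;ij;y)&=f_\delta(a,b;i,y)+f_\delta(i,a;j,y),\label{eq:g1}\\
g_\delta(ab;ij;x)+g_\delta(ab;ij;y)&=2w_\delta(ab:xy)-2w_\delta(ij:xy).\label{eq:g2}
\end{align}

In this notation the hypotheses of Theorem \ref{thm:mlp} read as follows. The map $\delta$ is \emph{quartet consistent} with $T$ if $f_\delta(a,b;j,x)>0$ whenever four leaves induce $(ab:jx)$. It is \emph{quartet additive} with $T$ if $w_\delta(ab:xy)>w_\delta(ij:xy)$ whenever six leaves induce $(ab:x:i:jy)$. We will need such inequalities only on average over a pair of sibling clades.

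\begin{defn}\label{def:margin}
A dissimilarity map $\delta$ has \emph{margin} $\gamma>0$ with respect to $T$ if the following hold for all siblings $a,b$ and all distinct leaves outside $a\cup b$.
\begin{itemize}
\item[(M1)] $f_\delta(a,b;j,x)\ge2\gamma\, r(ab:jx)$.
\item[(M2)] If $T$ induces $(ab:i:jy)$, then $g_\delta(ab;ij;y)\ge2\gamma\big(1+r(ai:jy)\big)$.
\item[(M3)] If $T$ induces $(ab:x:i:jy)$, then
\[
g_\delta(ab;ij;x)+g_\delta(ab;ij;y)\ge2\gamma\big(2+r(ai:jy)\big).
\]
\end{itemize}
\end{defn}

These inequalities remain true when $i,j,x,y$ are disjoint clades outside $a\cup b$. To see this, choose a leaf from each clade independently according to its weight vector, and take expectations.

\begin{prop}\label{prop:margin}
A tree metric on $T$ has margin $\lmin$. A map that is quartet consistent and quartet additive with $T$ has a positive margin.
\end{prop}

{\bf Proof}: If the middle path of $(ab:jx)$ has length $l$ in a tree metric, then $f(a,b;j,x)=w(ab:jx)=2l$ and $w(aj:bx)=-l$. Together with \eqref{eq:g1} and \eqref{eq:g2} this gives the first claim. For (M3), note that $(xi:jy)$ and $(ai:jy)$ have the same middle path.

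For the second claim, \eqref{eq:g1} and \eqref{eq:g2} show that the left sides of (M1)--(M3) are positive when $a$ and $b$ are replaced by any of their leaves. By averaging, the left sides themselves are positive. There are finitely many of them, so some $\gamma>0$ works. \qed

\medskip
A positive margin does not imply quartet consistency.

\begin{example}\label{ex:six}
Let $T=(12:3:4:56)$ have interior edge lengths $10,1,10$ in this order, and obtain $\delta$ from $\delta_T$ by subtracting $3$ from the entry $(1,5)$. Then $f_\delta(1,3;5,4)=-1$, so $\delta$ is not quartet consistent with $T$.

If the middle path in (M1) consists of the short edge alone, the siblings are $\{1,2\},\{3\}$ or $\{5,6\},\{4\}$. The coefficient of $\delta(1,5)$ then has absolute value at most $\frac12$, so the left side is at least $2-\frac32$. Every other left side in Definition \ref{def:margin} is at least $20$ for $\delta_T$ and changes by at most $6$. Thus $\delta$ has a positive margin.
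\end{example}

We now relate the margin to the selection criterion. For distinct nodes of a stage $S$ of size $m$, let
\begin{align*}
F_\delta(i,k,j)&=\avg_{x\in S-\{i,k,j\}}f_\delta(i,k;j,x),\\
G_\delta(ab,ij)&=\avg_{x\in S-\{a,b,i,j\}}g_\delta(ab;ij;x),
\end{align*}
where $\avg$ is the arithmetic mean and $G$ is defined for $m\ge5$. The definition of $Q$ gives
\begin{equation}\label{eq:Q}
\begin{split}
Q_\delta(i,j)-Q_\delta(i,k)&=\tfrac{m-3}{m-2}\,F_\delta(i,k,j),\\
Q_\delta(i,j)-Q_\delta(a,b)&=\tfrac{m-4}{m-2}\,G_\delta(ab,ij).
\end{split}
\end{equation}
These identities appear in \cite{LP} and, in another form, in \cite{MLP}. The next lemma is a quantitative version of the pairing argument used in \cite{MLP} to prove Theorem \ref{thm:mlp}.

\begin{lemma}[Comparison Lemma]\label{lem:comp}
Let $\delta$ have margin $\gamma$, let $S$ be a stage of size $m$, and let $i,j\in S$ be joined in $T_S$ by a path with $L\ge1$ interior edges.
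\begin{itemize}
\item[(a)] If $i$ has a sibling $k$ in $S$, then $F_\delta(i,k,j)\ge2\gamma$.
\item[(b)] If neither $i$ nor $j$ has a sibling in $S$, then $m\ge6$ and $G_\delta(ab,ij)\ge3\gamma$ for some cherry $(a,b)$ of $T_S$.
\item[(c)] In all cases $Q_\delta(i,j)-Q_\delta(a,b)\ge L\gamma/2$ for some cherry $(a,b)$ of $T_S$.
\end{itemize}
\end{lemma}

{\bf Proof}: Part (a) is immediate from (M1).

Number the interior vertices of the path $0,\dots,L$, starting next to $i$. For $x\in S-\{i,j\}$ let $t(x)$ be the vertex at which $x$ attaches to the path. Parts (b) and (c) are symmetric in $i$ and $j$, so we may assume that $t(x)\ge L/2$ for at least half of these $m-2$ nodes. With $I=\{x:t(x)=0\}$ we then have
\[
|I|\le\frac{m-2}2,\qquad 2\sum_xt(x)\ge\frac{(m-2)L}{2}.
\]

\textit{Case 1}: $I=\{k\}$. Then $k$ is a sibling of $i$, and only (c) has to be proved. Since $r(ik:jx)=t(x)$, (M1) and \eqref{eq:Q} give
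\[
(m-2)\big(Q_\delta(i,j)-Q_\delta(i,k)\big)\ge2\gamma\sum_xt(x),
\]
as required.

\textit{Case 2}: $|I|\ge2$. Then $m\ge6$ and $I$ contains a cherry $(a,b)$. Let $Y=S-I-\{i,j\}$. As $|Y|\ge|I|$, we can match the nodes of $I-\{a,b\}$ with distinct nodes of $Y$. For $y\in Y$ we have $r(ai:jy)=t(y)\ge1$. Consider the sum
\[
(m-4)G_\delta(ab,ij)=\sum_x g_\delta(ab;ij;x).
\]
A matched pair $x,y$ induces $(ab:x:i:jy)$, so by (M3) it contributes at least $2\gamma(2+t(y))\ge6\gamma$. An unmatched $y\in Y$ induces $(ab:i:jy)$, so by (M2) it contributes at least $2\gamma(1+t(y))\ge4\gamma$. The sum is therefore at least $3\gamma(m-4)$, which proves (b). It is also at least $2\gamma\sum_xt(x)$, which proves (c). \qed

\section{A stability theorem for neighbor-joining}

For $1<p\le\infty$ let $q$ satisfy $\frac1p+\frac1q=1$, and set
\[
\rho_p(n)=\frac{2}{(2+2\nu_{n-3})^{1/q}}
=\left(\frac{2^q-1}{2+2(2^q-2)2^{-q(n-3)}}\right)^{1/q}.
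\]

\begin{thm}\label{thm:main}
Let $\delta_0$ have margin $\gamma$ with respect to $T$, and let $1<p\le\infty$. If
\[
\|\delta-\delta_0\|_p<\rho_p(n)\,\gamma,
\]
then neighbor-joining applied to $\delta$ returns $T$. For every $n\ge4$ and every such $p$, the constant $\rho_p(n)$ is best possible, even for tree metrics $\delta_0$ with $\gamma=\lmin$.
\end{thm}

The Comparison Lemma bounds $F$ and $G$ from below on $\delta_0$, so it remains to bound them on the error $\eps=\delta-\delta_0$. We regard $F$ and $G$ as linear forms in the $\binom n2$ original entries, and write $\|F\|_q$ and $\|G\|_q$ for the norms of their coefficient vectors.

The form $F(i,k,j)$ divides $X$ into four \emph{parts}: the clades $i,k,j$, and the union $R$ of the other $m-3$ clades of the stage. Let $\mu$ be the mean of the weight vectors of those $m-3$ clades. Put $v_R=\|\mu\|_q^q$, and $v_a=\|\pi_a\|_q^q$ for $a=i,k,j$. Since the parts are disjoint,
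\begin{equation}\label{eq:F}
F_\eps(i,k,j)=\eps(\pi_i-\mu,\ \pi_j-\pi_k),\qquad
\|F\|_q^q=(v_i+v_R)(v_j+v_k).
\end{equation}

\begin{lemma}\label{lem:norm}
At every stage $\|F\|_q^q\le2+2\nu_{n-3}$. At every stage with $m\ge6$ we have $\|G\|_q^q\le2+8\theta$.
\end{lemma}

{\bf Proof}: Let the parts $i,R,j,k$ have sizes $s_1,\dots,s_4$. By Lemma \ref{lem:weights},
\[
\|F\|_q^q\le(\nu_{s_1}+\nu_{s_2})(\nu_{s_3}+\nu_{s_4}).
\]
By \eqref{eq:nu}, the right side is a nonnegative combination of exponentials of affine functions of $(s_1,\dots,s_4)$, and so it is convex. On the simplex $s_t\ge1$, $\sum s_t=n$, its maximum is attained at a vertex, where it equals $2(1+\nu_{n-3})$.

Next let $\mu'$ be the mean of $\pi_x$ over $x\in S-\{a,b,i,j\}$. Then
\[
G_\eps(ab,ij)=\eps(i,j)-\eps(a,b)+\eps(\mu',\ \pi_a+\pi_b-\pi_i-\pi_j).
\]
The three terms involve disjoint sets of entries, and $\|\mu'\|_q^q\le(m-4)^{1-q}\le2\theta$. Hence $\|G\|_q^q\le1+1+4\cdot2\theta$. \qed

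\medskip
{\bf Proof of Theorem \ref{thm:main}}: H\"older's inequality and Lemma \ref{lem:norm} give $|F_\eps|<2\gamma$ at every stage. We claim that also $|G_\eps|<3\gamma$ when $m\ge6$. Since $\rho_p(n)^q\le(2^q-1)/2$, it is enough to check that
\[
(1+4\theta)(2^q-1)\le3^q,\quad\text{that is,}\quad 3^q-2^q+4\cdot2^{-q}\ge3.
\]
Equality holds at $q=1$. For $q\ge1$ we have $2^q\le\frac23 3^q$, so the derivative of $3^q-2^q+4\cdot2^{-q}$ is at least
\[
3^q\big(\log3-\tfrac23\log2\big)-2\log2\ge\log\tfrac{27}{16}>0.
\]
This proves the claim.

Now let $(i,j)$ be a pair that is not a cherry at some stage. After exchanging $i$ and $j$ if necessary, Lemma \ref{lem:comp}(a) or (b) applies to $\delta_0$. Thus $F_\delta(i,k,j)>0$ for a cherry $(i,k)$, or $G_\delta(ab,ij)>0$ for a cherry $(a,b)$. By \eqref{eq:Q}, the pair $(i,j)$ does not minimize $Q_\delta$. Lemma \ref{lem:avg} shows that the output is $T$.

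For sharpness, let $T$ be a caterpillar with a cherry $(i,k)$. Let $j$ be the next leaf along the spine, and let $R$ be the clade of the other $n-3$ leaves. Give length $1$ to the interior edge next to $(i,k)$, and length $\Lambda\ge1$ to all other interior edges. At the stage $S^*=\{i,k,j,R\}$, the form $F=F(i,k,j)$ has $F_{\delta_T}=2$, and $\|F\|_q=2/\rho_p(n)$ by \eqref{eq:F} and Lemma \ref{lem:weights}. So for any $\rho>\rho_p(n)$ there is an $\eps$, independent of $\Lambda$, with $\|\eps\|_p<\rho$ and $F_\eps<-2$. Let $\delta=\delta_T+\eps$.

Consider a stage $S$ of size $m\ge5$ in which $i$ and $k$ have not been joined. Then $T_S$ is a caterpillar with interior edge lengths $1,\Lambda,\dots,\Lambda$. If $(a,b)$ is its other cherry, then
\[
G_{\delta_T}(ab,ik)=\frac2{m-4}\sum_{t=1}^{m-4}\big((m-3-t)\Lambda-1-(t-1)\Lambda\big)=2(\Lambda-1),
\]
while $|G_\eps|\le6\|\eps\|_\infty$. For large $\Lambda$, the pair $(i,k)$ is therefore not selected at $S$. Consequently the algorithm either makes a mistake earlier or reaches $S^*$. At $S^*$ we have $Q_\delta(i,j)<Q_\delta(i,k)=Q_\delta(j,R)$, so it makes a mistake there. \qed

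\medskip
By Proposition \ref{prop:margin}, the case $\delta=\delta_0$ already contains Theorem \ref{thm:mlp}, and by Example \ref{ex:six} the containment is strict. Taking $\delta_0$ to be a tree metric gives the following, which is Theorem \ref{thm:att} for $p=\infty$ and answers the question of \cite{EHPY} for $p=2$.

\begin{cor}\label{cor:lp}
For $1<p\le\infty$, the $l_p$ radius of neighbor-joining on $n$ taxa is $\rho_p(n)$. That is, $\rho_p(n)$ is the largest $\rho$ for which $\|\delta-\delta_T\|_p<\rho\,\lmin$ always forces the output $T$. In particular the $l_2$ radius is $\sqrt{3/(2+4^{4-n})}$.
\end{cor}

\begin{remark}
For $n=5$ our value is $2/\sqrt3$, twice the value stated in \cite[Theorem 3.2]{EHPY}. As a check, the radius as defined here cannot be less than $1$ for five taxa. An error of $l_2$ norm less than $\lmin$ preserves quartet consistency by the Cauchy--Schwarz inequality, and quartet additivity is vacuous, so Theorem \ref{thm:mlp} applies.
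\end{remark}

\section{The stochastic safety radius of the neighbor-joining algorithm}

We now turn to random errors, which may be far larger in norm than Theorem \ref{thm:main} permits.

\begin{thm}\label{thm:random}
For every $0<c<1$ there are constants $C,\kappa>0$ with the following property. Let $T$ be a binary tree with $n$ leaves, and let $\delta_0$ have margin $\gamma$ with respect to $T$. Let the $\binom n2$ entries of $\eps$ be independent $N(0,\sigma^2)$ variables, where
\[
0<\sigma\le\frac{c\,\gamma}{\sqrt{\log n}}.
\]
Then neighbor-joining applied to $\delta=\delta_0+\eps$ returns $T$ with probability at least $1-Cn^{-\kappa}$.
\end{thm}

Together with Proposition \ref{prop:margin} and Theorem \ref{thm:gs}, this gives:

\begin{cor}\label{cor:lssr}
The limiting stochastic safety radius of neighbor-joining is $1$, the largest possible for a distance-based method.
\end{cor}

The proof of Theorem \ref{thm:random} rests on two propositions. Proposition \ref{prop:large} treats stages with many nodes. There are exponentially many of these, but the row sums in $Q$ are so concentrated that we can control them all at once. Proposition \ref{prop:small} treats the last few steps. There the form $F$ can have variance about $\frac83\sigma^2$, and a union bound over stages would require $c<\sqrt3/2$. We overcome this by showing that part of the noise has no influence on which stages are visited.

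Throughout the proof we rescale so that $\gamma=1$, assume that $n$ is large in terms of $c$, and put
\[
\eta=\frac{1-c}{100},\qquad M=\lceil8/\eta^2\rceil.
\]
A stage is \emph{large} if its size exceeds $M$, and \emph{small} otherwise. Implied constants depend only on $c$. An event is \emph{negligible} if its probability is $O(n^{-\kappa})$ for some $\kappa=\kappa(c)>0$. If $H$ is a linear form with $\|H\|_2^2\le v$, the Gaussian tail bound gives
\begin{equation}\label{eq:tail}
\Pr\big(|H(\eps)|\ge t\big)\le2n^{-t^2/(2vc^2)}.
\end{equation}
We use Lemmas \ref{lem:weights} and \ref{lem:norm} with $q=2$, so that $\nu_s=\frac13+\frac23 4^{1-s}$.

\begin{lemma}\label{lem:count}
There are at most $n4^m$ stages of size $m$.
\end{lemma}

{\bf Proof}: A stage $S$ is determined by the subtree $T_S$, which has $2m-2$ vertices. Choose one of its interior vertices, in fewer than $n$ ways, and explore $T_S$ from there in a fixed order. The subtree is determined by recording, for each new vertex, whether it is a leaf of $T_S$. \qed

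\begin{prop}\label{prop:large}
Outside a negligible event, only cherries minimize $Q_\delta$ at every large stage.
\end{prop}

{\bf Proof}: Call two clades \emph{near} if their roots are at most $11$ edges apart. There are fewer than $4n$ clades, and each is near $O(1)$ others. We claim that the following hold outside a negligible event.
\begin{itemize}
\item[(i)] $\big|\sum_{x\in S-\{i\}}\eps(i,x)\big|<\eta(m-2)$ for every stage $S$ of size $m>M$ and every $i\in S$.
\item[(ii)] $|\eps(i,j)|<2$ for all disjoint clades $i,j$.
\item[(iii)] $|\eps(i,j)|<\sqrt2$ for all disjoint near clades $i,j$.
\item[(iv)] $|\eps(i,j)-\eps(i,k)|<2-5\eta$ for all disjoint clades $i,j,k$ with $j$ and $k$ near $i$.
\end{itemize}
In (i) we apply \eqref{eq:tail} with $v=m-1$, and note that $(m-2)^2/(m-1)\ge m/2$. By Lemma \ref{lem:count}, the probability of failure is at most
\[
\sum_{m>M}2mn4^mn^{-\eta^2m/4}\le2n\sum_{m>M}\big(8n^{-\eta^2/4}\big)^m=O(1/n).
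\]
In (ii), (iii) and (iv) we take $v=1$, $1$ and $2$. The probabilities of failure are
\[
O\big(n^{2-2/c^2}\big),\qquad O\big(n^{1-1/c^2}\big),\qquad O\big(n^{1-(2-5\eta)^2/(4c^2)}\big).
\]
All three exponents are negative, since $2-5\eta>2c$. This proves the claim.

Assume (i)--(iv) and fix a large stage. By (i), $|Q_\eps(x,y)-\eps(x,y)|<2\eta$ for every pair of nodes. Hence, for any two pairs,
\[
Q_\delta(i,j)-Q_\delta(a,b)>Q_{\delta_0}(i,j)-Q_{\delta_0}(a,b)+\eps(i,j)-\eps(a,b)-4\eta.
\]
Let the path from $i$ to $j$ have $L\ge1$ interior edges. We find a cherry $(a,b)$ for which the right side is nonnegative, using \eqref{eq:Q} and $6/(m-2)\le\eta$.

If $L\ge10$, then Lemma \ref{lem:comp}(c) and (ii) give the lower bound $5-4-4\eta>0$. Otherwise $i$ and $j$ are near. If one of them has a sibling, then Lemma \ref{lem:comp}(a) and (iv) give $(2-\eta)-(2-5\eta)-4\eta=0$. If neither does, then Lemma \ref{lem:comp}(b) and (iii) give $(3-\eta)-2\sqrt2-4\eta>0$. \qed

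\medskip
To handle small stages we introduce the \emph{guided run}. It starts from the partition of $X$ into leaves and, as long as at least five nodes remain, joins the cherry of $T_S$ that has the least value of $Q_\delta$ among cherries. When $m\ge5$, the values of $Q$ at two distinct cherries differ by a nonzero linear form, by \eqref{eq:Q}. So almost surely there are no such ties. The guided run visits exactly one stage of each size $n,n-1,\dots,4$. Neighbor-joining follows the guided run until it first joins a pair that is not a cherry.

Let $\{i,k\}$ be a cherry of the original tree $T$, and let $\tau$ act on dissimilarity maps by exchanging the taxa $i$ and $k$. Put
\[
\eps^+=\tfrac12(\eps+\tau\eps),\qquad\eps^-=\tfrac12(\eps-\tau\eps).
\]

\begin{lemma}[Symmetry Lemma]\label{lem:sym}
For each cherry $\{i,k\}$ of $T$, the guided run is independent of $\eps^-$.
\end{lemma}

{\bf Proof}: Let $S$ be any stage. If $i$ and $k$ lie in the same clade of $S$, they have the same weight in it, so exchanging them fixes every weight vector. Otherwise $i$ and $k$ are themselves nodes of $S$. They then form a cherry of $T_S$, and all other cherries are disjoint from it. In both cases the exchange permutes the weight vectors of the nodes and maps each cherry to itself.

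It follows that $Q_{\tau\eps}(a,b)=Q_\eps(a,b)$ for every cherry $(a,b)$ of $T_S$, and hence
\[
Q_\delta(a,b)=Q_{\delta_0}(a,b)+Q_{\eps^+}(a,b).
\]
Since $\delta_0$ is fixed, the guided run is a function of $\eps^+$. Finally, $\tau$ is an orthogonal involution, so $\eps^+$ and $\eps^-$ are projections of an isotropic Gaussian vector onto orthogonal subspaces. They are therefore independent. \qed

\begin{prop}\label{prop:small}
Outside a negligible event, only cherries minimize $Q_\delta$ at every small stage visited by the guided run.
\end{prop}

{\bf Proof}: By Lemma \ref{lem:comp} and \eqref{eq:Q}, it suffices to show that at these stages $|G_\eps|<3$ whenever $m\ge6$, and $|F_\eps(i,k,j)|<2$ whenever $i,k$ are siblings. By Lemma \ref{lem:count}, all small stages together carry only $O(n)$ such forms.

Lemma \ref{lem:norm} gives $\|G\|_2^2\le4$. By \eqref{eq:tail}, the bound on $G$ fails somewhere with probability $O(n^{1-9/8})$, which is negligible.

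Now consider a form $F=F(i,k,j)$ with parts $i,k,j,R$. The largest part has at least $n/4$ leaves, so by Lemma \ref{lem:weights} its term $v$ in \eqref{eq:F} is at most $\frac13+o(1)$. Any part with more than one leaf has $v\le\frac12$, and every part has $v\le1$.

\textit{Case 1}: At least two parts have more than one leaf. By \eqref{eq:F},
\[
\|F\|_2^2\le\max\Big\{\frac43\cdot\frac32,\ \frac56\cdot2\Big\}+o(1)=2+o(1).
\]
The probability that $|F_\eps|\ge2$ for some form of this kind is at most $n^{1-1/c^2+o(1)}$, which is negligible.

\textit{Case 2}: Three parts are single leaves. We may assume that $i$ and $k$ are among them. Otherwise $j$ and $R=\{x\}$ are single leaves, so $m=4$, the nodes $x,j$ are siblings, and we can use the identity $F(i,k,j)=F(x,j,k)$.

Thus $\{i,k\}$ is a cherry of $T$. Decompose $\eps=\eps^++\eps^-$ with respect to this cherry. From \eqref{eq:F},
\begin{align*}
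F_{\eps^+}&=\tfrac12\,\eps(\pi_i+\pi_k,\ \pi_j+\mu)-\eps(i,k)-\eps(\pi_j,\mu),\\
F_{\eps^-}&=\tfrac12\,\eps(\pi_i-\pi_k,\ \pi_j-\mu).
\end{align*}
One of $v_j,v_R$ is at most $\frac13+o(1)$. So, as a linear form in $\eps$, the first expression has squared norm
\[
\tfrac12(v_j+v_R)+1+v_jv_R\le\tfrac23+1+\tfrac13+o(1)=2+o(1).
\]
Since $2-\eta>2c$, the event that $|F_{\eps^+}|\ge2-\eta$ for one of these $O(n)$ forms is negligible, by \eqref{eq:tail}.

The second expression has squared norm $\frac12(v_j+v_R)\le1$. Let $V_S$ be the event that the guided run visits $S$. For a fixed stage $S$ and a fixed form $F$ at $S$, the Symmetry Lemma and \eqref{eq:tail} give
\[
\Pr\big(V_S\text{ and }|F_{\eps^-}|\ge\eta\big)=\Pr(V_S)\Pr\big(|F_{\eps^-}|\ge\eta\big)\le2n^{-\eta^2/2}\Pr(V_S).
\]
Each small stage carries at most $M^3$ forms $F$. The sum of $\Pr(V_S)$ over small stages is at most $M$, because only one stage of each size is visited. Summing, the probability that $|F_{\eps^-}|\ge\eta$ at some visited small stage is at most $2M^4n^{-\eta^2/2}$. Outside these negligible events, $|F_\eps|\le|F_{\eps^+}|+|F_{\eps^-}|<2$. \qed

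\medskip
{\bf Proof of Theorem \ref{thm:random}}: If the output is not $T$, then by Lemma \ref{lem:avg} there is a first step at which the algorithm joins a pair that is not a cherry. Almost surely this step occurs at a stage of the guided run. By Propositions \ref{prop:large} and \ref{prop:small}, that event is negligible. \qed

\begin{remark}\label{rem:subg}
Suppose only that the errors are independent and satisfy $\mathbb E\,e^{\lambda\eps(x,y)}\le e^{\lambda^2\sigma^2/2}$ for all real $\lambda$. Then Theorem \ref{thm:random} holds for $c<\sqrt3/2$. Indeed, \eqref{eq:tail} remains valid, and it is all that was used outside Case 2 of Proposition \ref{prop:small}. In that case Lemma \ref{lem:norm} gives $\|F\|_2^2\le\frac83+o(1)$, so a union bound gives failure probability at most $n^{1-3/(4c^2)+o(1)}$.
\end{remark}

Most of the range $c<1$ is out of reach of Theorem \ref{thm:mlp}, and of any other result that assumes quartet consistency.

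\begin{prop}\label{prop:qc}
Let all interior edges of $T$ have length $1$, and suppose that the four clades surrounding some interior edge each have at least $\lfloor n/4\rfloor$ leaves. Add independent $N(0,c^2/\log n)$ errors to $\delta_T$, where $c>1/\sqrt8$ is fixed. With probability tending to $1$, the result is not quartet consistent with $T$.
\end{prop}

{\bf Proof}: Choose leaves $a,b,j,x$, one from each of the four clades in a fixed order, so that $(ab:jx)$ has a middle path of length $1$. Call the choice \emph{bad} if $\eps(a,b),\eps(j,x)>\frac12$ and $\eps(a,j),\eps(b,x)<-\frac12$. A bad choice has $f_\delta(a,b;j,x)<0$.

Each of the four conditions has probability $P=n^{-1/(8c^2)+o(1)}$, so $nP\to\infty$. The number $N$ of bad choices has mean $\Theta(n^4P^4)$. Two distinct choices are independent unless they share one of the four entries (and so two leaves) or two of them (and so three leaves). Hence
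\[
\operatorname{Var}N=O(n^6P^7+n^5P^6+n^4P^4)=o(n^8P^8).
\]
By Chebyshev's inequality, $N>0$ with probability tending to $1$. \qed

\section{Quartets and the edge radius}

Even when the whole tree cannot be recovered, one can ask for a particular split $A|B$ of $X$, where $|A|,|B|\ge2$. Mihaescu, Levy and Pachter proved Atteson's edge radius conjecture in the following form \cite[Theorem 25]{MLP}. Suppose that $A|B$ comes from an edge of length $l$, that $\delta-\delta_T<l/4$ on pairs within a side, and that $|\delta-\delta_T|<l/4$ on pairs across the split. Then the output contains $A|B$. We replace this hypothesis by a sign condition that does not refer to a tree metric.

\begin{thm}\label{thm:edge}
Suppose that $w_\delta(ab:a'b')<0$ for all distinct $a,a'\in A$ and all distinct $b,b'\in B$. Then the tree that neighbor-joining builds from $\delta$ contains the split $A|B$.
\end{thm}

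In a tree metric, $-w(ab:a'b')$ is the length of the middle path of $(aa':bb')$, which is at least $l$. The errors allowed in \cite{MLP} increase $w$ by less than $l$, so their theorem follows. Theorem \ref{thm:edge} allows the errors on each quartet to approach a quarter of its own middle path, which may be much longer than $l$.

As in \cite{MLP}, we compare a pair across the split with an average of pairs on the smaller side. The new ingredient is an unequal weighting of those pairs.

\begin{lemma}\label{lem:edge}
Let $i\in A$ and $j\in B$, and put $\alpha=|A|-1$, $\beta=|B|-1$ and $\lambda=\beta-\alpha+2$. With averages over distinct $a,a'\in A-\{i\}$ and over $b\in B-\{j\}$,
\begin{multline*}
(\alpha+\beta)\Big[(\beta+1)Q_\delta(i,j)-\lambda\avg_aQ_\delta(i,a)-(\alpha-1)\avg_{a,a'}Q_\delta(a,a')\Big]\\
=\beta\avg_{a,b}\Big[\frac\lambda2f_\delta(i,a;b,j)-(\alpha+\beta)w_\delta(ij:ab)\Big].
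\end{multline*}
The term in $a,a'$ is omitted if $\alpha=1$.
\end{lemma}

{\bf Proof}: Both sides are linear in $\delta$ and invariant under permutations of $A-\{i\}$ and of $B-\{j\}$. By averaging, we may assume that $\delta$ is invariant too.

Adding a constant to all dissimilarities from one taxon changes all values of $Q$ equally, and does not change $f$ or $w$. Since $\lambda+(\alpha-1)=\beta+1$, it changes neither side. We may therefore also assume that $\delta(i,b)=\delta(j,a)=\delta(a,b)=0$. Write $\delta(i,j)=-z$, $\delta(i,a)=-u$, $\delta(j,b)=-v$ and $\delta(a,a')=-s$. Then
\begin{equation}\label{eq:sym}
\begin{split}
(\alpha+\beta)Q_\delta(i,j)&=\alpha u+\beta v-(\alpha+\beta-2)z,\\
(\alpha+\beta)Q_\delta(i,a)&=z-(\beta-1)u+(\alpha-1)s,\\
(\alpha+\beta)Q_\delta(a,a')&=2u-\lambda s.
\end{split}
\end{equation}
Also $f_\delta(i,a;b,j)=u+v$ and $w_\delta(ij:ab)=z-\frac12(u+v)$. On substituting, both sides equal $\beta[(\beta+1)(u+v)-(\alpha+\beta)z]$. \qed

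\medskip
{\bf Proof of Theorem \ref{thm:edge}}: Name the sides so that $|A|\le|B|$, which makes $\lambda>0$. Let $i\in A$ and $j\in B$. The hypothesis gives $w_\delta(ij:ab)<0$ and
\[
\tfrac32f_\delta(i,a;b,j)=-w_\delta(ij:ab)-2w_\delta(ib:aj)>0.
\]
So the right side in Lemma \ref{lem:edge} is positive, and $Q_\delta(i,j)$ exceeds a convex combination of values of $Q_\delta$ on pairs in $A$. Hence the algorithm joins two nodes on the same side.

If this reduces that side to one node, the split has been created. Otherwise the hypothesis still holds, because each inequality involving the new node is the mean of two old ones. The theorem follows by induction. \qed

\medskip
The hypothesis can be expressed through a standard measure of treelikeness. If $\Sigma_1\le\Sigma_2\le\Sigma_3$ are the three sums in the four point condition, the score of the quartet in a $\delta$-plot \cite{HHDM} is $(\Sigma_3-\Sigma_2)/(\Sigma_3-\Sigma_1)$. Theorem \ref{thm:edge} asks that, for every quartet with two taxa on each side, $\delta(a,a')+\delta(b,b')$ be the strictly smallest sum and the score be less than $\frac12$. The constant $\frac12$ cannot be increased.

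\begin{example}
Let $|A|=|B|=\alpha+1$, and fix $i\in A$, $j\in B$ and $1<z<2$. Let $\delta$ equal $1$ within each side and $2$ across the split, except that $\delta(i,j)=2-z$. Every quartet with two taxa on each side has the correct smallest sum and has score at most $z/2$.

Subtract $2$ from all off-diagonal entries, which does not affect the selection. By \eqref{eq:sym} with $u=v=s=1$, we have $Q\ge0$ on pairs within a side. On pairs across the split other than $(i,j)$ we have $Q>0$, since the entry is zero and the row sums are negative. But $Q(i,j)\to1-z<0$ as $\alpha\to\infty$. For large $\alpha$ the algorithm joins $i$ and $j$, and the split is lost.
\end{example}

\section{Conclusion}

Neighbor-joining does not need its input to resolve every quartet correctly. Its decisions depend on averages, and under independent Gaussian errors of equal variance these averages are accurate enough that no distance-based method has a larger limiting stochastic safety radius. This accounts for the behavior observed in the simulations of \cite{GS}.

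Two questions remain. We do not know whether the constant $\sqrt3/2$ in Remark \ref{rem:subg} can be raised to $1$, since the Symmetry Lemma uses both normality and equal variances. Also, distances estimated from sequences have correlated errors whose variances grow with the distance. Theorems \ref{thm:main} and \ref{thm:edge} make no assumption on the distribution of the errors, but Theorem \ref{thm:random} does not cover this setting, and a sharp threshold for it would be of practical interest.

\end{document}
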